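\documentclass{article}
\usepackage[cm]{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{Farfield-Core Decomposition on Bounded Domains:\\
Convergence for pulled invasion fronts\\ in the Swift-Hohenberg equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction}\label{s:intro}

In this paper we estimate the error that is made when a pattern-forming invasion front is computed on a bounded interval. Our setting is the cubic Swift-Hohenberg equation (SHE)
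\begin{equation}\label{e:SHE}
\partial_t u=-(1+\partial_x^2)^2u+\mu u-u^3,\qquad x\in\R,
\end{equation}
with arbitrary $\mu>0$. Linear theory predicts the speed at which the zero state is invaded and the wavenumber of the wavetrain that is left behind \cite{DL,vS}. The corresponding pulled front is time-periodic in a co-moving frame. Goh, Lloyd and Rademacher \cite{GLR} compute it by a farfield-core decomposition: the wavetrain and the linear leading edge are inserted explicitly, and the remaining core is sought on a bounded interval with periodic boundary conditions. They note that, beyond preliminary work of Jankovic, no rigorous result connects this truncated problem to the front on the line. They also report a strong sensitivity to computational parameters.

\medskip
We prove such a result, for every $\mu>0$ and without spectral or transversality hypotheses. The core is truncated to $(-L_-,L_+)$, with Dirichlet or periodic boundary conditions, and to the odd temporal Fourier modes of order at most $N$. The side conditions of \cite{GLR} are replaced by explicit integral conditions built from adjoint farfield solutions. We show that the resulting problem has a locally unique, nondegenerate solution $U$, and that it approximates the front $U_*$ on the whole line:
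\[
\sup|U-U_*|\le C\big(e^{-\gamma L_-}+e^{-\eta_1L_+}+N^{-m}\big).
\]
Here $m$ is arbitrary, $\gamma$ and $\eta_1$ are the decay rates of the exact core, and the ratio $L_+/L_-$ is fixed but arbitrary; see Theorem~\ref{t:main} and Corollary~\ref{c:rates}. For periodic conditions we also obtain a sufficient condition on this ratio for convergence of the leading edge coefficients. Finally, we show that the restriction to odd modes can be dropped for $\mu<1$, whereas for $\mu>1$ dropping it makes the Dirichlet problem exponentially ill-conditioned.

\medskip
Truncation errors are classical for connecting orbits in ODE \cite{Beyn}. They have also been analysed for solitary waves in cylinders \cite{LPSS} and for contact defects \cite{IS}, in each case assuming a nondegenerate solution on the unbounded domain. Farfield-core methods for patterns were developed in \cite{MS,LS}, and exponential convergence is reported numerically in \cite{GS}. Closest to our problem is the work of Avery, Holzer and Scheel \cite{AHS}, who introduced the ansatz for the leading edge and obtained algorithms with exponentially small error. Their fronts are rigidly propagating, have a constant state in the wake, and are subject to existence and Fredholm hypotheses. In our case the spatial dynamics is infinite dimensional and the wake has a neutral mode. Moreover, periodic boundary conditions join two different farfield states, which creates an artificial interface. That boundary conditions matter in the presence of convective instability is explained in \cite{SS}.

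The published existence results for modulated fronts in \eqref{e:SHE} that we know of concern small $\mu$; see \cite{CE86,EW} and the review \cite{AHS2}. We therefore include a construction of $U_*$ with the properties that the error analysis requires. The main tool, there and in the boundary layers, is the exponentially weighted energy identity by which Collet and Eckmann \cite{CE02} and Ebert, Spruijt and van Saarloos \cite{ESS} bound the invasion speed. We also use a Lyapunov function for modulated waves, in the spirit of \cite{Sch}, and a uniqueness argument of the kind found in \cite{Ber}.

\medskip
The paper is organised as follows. In \S\ref{s:basic} we collect the linear predictions and identify the selected wavetrain. Spatial spectra and the weighted energy identity are the subject of \S\ref{s:spec}, and the front on the line is constructed in \S\ref{s:front}. The truncated problem and the main result follow in \S\ref{s:trunc}. We close with a discussion in \S\ref{s:disc}.

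\section{Linear spreading and wavetrains}\label{s:basic}

\subsection{The double root}

Define $\eta>0$ by $\mu=4\eta^2+24\eta^4$, and set
\begin{equation}\label{e:par}
\ell=\sqrt{1+3\eta^2},\qquad c=8\eta(1+4\eta^2),\qquad \omega=8\eta\ell^3,\qquad k=\omega/c,\qquad \nu_*=-\eta+i\ell .
\end{equation}
These are the linear spreading speed $c$, frequency $\omega$ and wavenumber $k$ of \cite{vS}, parameterised by the decay rate $\eta$. With $z=x-ct$ and $s=\omega t\in\T=\R/2\pi\mathbb Z$, a modulated wave $u=U(z,s)$ solves
\begin{equation}\label{e:mtw}
\cL_0U+U^3=0,\qquad \cL_0=\omega\partial_s+P(\partial_z),\qquad P(\nu)=(1+\nu^2)^2-\mu-c\nu .
\end{equation}
Expanding the polynomials gives
\begin{align}
P(-\eta+i\xi)&=(\xi^2-\ell^2)^2+4i\eta\,\xi(\xi^2-3\ell^2),\label{e:symb}\\
i\omega+P(\nu)&=(\nu-\nu_*)^2Q(\nu),\qquad Q(\nu)=(\nu+\nu_*)^2-4(\eta^2+i\eta\ell).\label{e:fact}
\end{align}
The roots of $Q$ have real parts $\eta\pm2\re\sqrt{\eta^2+i\eta\ell}$, one larger than $3\eta$ and one smaller than $-\eta$. In particular $Q(\nu_*)\neq0$. The double root $\nu_*$ generates the leading edge solutions
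\[
E_{\alpha,\beta}(z,s)=\re\big[(\alpha z+\beta)e^{\nu_*z+is}\big],\qquad \cL_0E_{\alpha,\beta}=0,\qquad \alpha,\beta\in\C .
\]

We call a function \emph{antiperiodic} if it changes sign under a shift by $\pi$ of its angular variable, so that it contains odd Fourier modes only. Unless stated otherwise, solutions and function spaces are antiperiodic. Throughout, $\chi(z)$ is a smooth function that vanishes for $z\le0$ and equals one for $z\ge1$.

\subsection{The selected wavetrain}

Wavetrains $V(\theta)$, with $\theta=kx=kz+s$, solve $HV+V^3=0$, where $H=(1+k^2\partial_\theta^2)^2-\mu$. They are the critical points of $\cP(V)=\int_\T(\frac12VHV+\frac14V^4)\,d\theta$. The eigenvalues of $H$ are $h_j=(k^2j^2-1)^2-\mu$. From \eqref{e:par},
\[
k^2-1=\eta^2\,\frac{1+11\eta^2+27\eta^4}{(1+4\eta^2)^2}\in[\eta^2,2\eta^2].
\]
Since $4\eta^4<\mu<(8+9\eta^2)^2$, we have $h_1<0<h_3<h_5<\cdots$ for all $\mu>0$.

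\begin{lemma}\label{l:wt}
The nonzero antiperiodic solutions of $HV+V^3=0$ are the translates of one even function $u_p$. The operator $H+3u_p^2$ is nonnegative, with kernel spanned by $u_p'$.
\end{lemma}

\begin{proof}
The functional $\cP$ is coercive and takes negative values, so it has a nonzero minimiser. Let $V$ be any nonzero solution. It solves a polynomial ODE and is therefore analytic. Translate it so that its first harmonic is a multiple of $\cos\theta$, and put $\check V(\theta)=V(-\theta)$. The difference $V-\check V$ contains only modes $|j|\geq3$, whence
\[
h_3\|V-\check V\|^2\le-\int(V^3-\check V^3)(V-\check V)\le0 .
\]
Thus $V$ is even.

On even functions $H$ has exactly one nonpositive eigenvalue, so the second eigenvalue of $H+V^2$ is positive. As $V$ lies in its kernel, $H+V^2\ge0$ on even functions. For a second nonzero even solution $\tilde V$ this gives $\int V^2\tilde V^2\ge\int\tilde V^4$. Adding the same inequality with the roles exchanged yields $\int(V^2-\tilde V^2)^2\le0$. Hence $\tilde V=\pm V$, and $-V$ is a translate of $V$.

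It also follows that $H+3V^2>0$ on even functions. On odd functions the second eigenvalue of $H+3V^2$ is positive and $V'$ lies in the kernel, so zero is the lowest eigenvalue and is simple.
\end{proof}

On $\R\times\T$ we write $u_p$ for $u_p(kz+s)$, which solves \eqref{e:mtw}, and likewise for $u_p'$.

\section{Spatial spectra and exponential weights}\label{s:spec}

Let $H^{4,1}$ be the space of functions with $W,\partial_z^4W,\partial_sW\in L^2$. On bounded strips it embeds into $C^0$, and compactly into $L^2$. We call $W$ \emph{clamped} at an endpoint if $W=\partial_zW=0$ there. We will use the standard parabolic estimate
\begin{equation}\label{e:loc}
\|W\|_{H^{4,1}(I'\times\T)}\le C\big(\|\cL_0W\|_{L^2(I\times\T)}+\|W\|_{L^2(I\times\T)}\big)
\end{equation}
for bounded intervals $I'\Subset I$, which also holds up to a clamped endpoint. The notation $W=\cO(e^{rz})$ refers to $L^2$-norms on strips of unit width. If $W$ and $\cL_0W$ both satisfy such a bound, then by \eqref{e:loc} it holds for $W$ in $H^{4,1}$ and pointwise.

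\subsection{Exponents of the farfield states}

The linearisations at the two farfield states are $\cL_0+q$ with $q=0$ and $q=3u_p^2$. In the coordinates $(z,\theta)$ their coefficients do not depend on $z$, and they act on $e^{\nu z}V(\theta)$ through
\[
T_q(\nu)=\big(1+(\nu+k\partial_\theta)^2\big)^2-\mu-c\nu+q:\ H^4(\T)\to L^2(\T).
\]
An \emph{exponent} is a value of $\nu$ for which $T_q(\nu)$ is not invertible. Note that $T_0(\nu)$ multiplies $e^{ij\theta}$ by $ij\omega+P(\nu+ijk)$.

\begin{lemma}\label{l:exp}
Every vertical strip contains finitely many exponents. In the strip $-\eta\le\re\nu\le0$ the following holds.
\begin{enumerate}
\item[(a)] For $q=0$ the only exponents are those given by the double root, with real solutions $E_{\alpha,\beta}$.
\item[(b)] For $q=3u_p^2$ the only exponent is $\nu=0$. It is algebraically simple, with solution $u_p'$.
\end{enumerate}
\end{lemma}

\begin{proof}
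In a vertical strip, the real part of the $j$th multiplier of $T_0(\nu)$ is bounded below, and it is large when $|\im\nu+jk|$ is large. When $|\im\nu+jk|$ is bounded, the imaginary part is $-c\im\nu+\cO(1)$. With a Neumann series for $q$ we infer
\begin{equation}\label{e:res}
\|(T_q(\nu)+\tau)^{-1}\|_{L^2\to L^2}\to0\qquad\text{as }|\im\nu|+\tau\to\infty,\quad\tau\ge0,
\end{equation}
uniformly in the strip. The analytic Fredholm theorem gives the first claim.

For $q=0$ the modes $j=\pm1$ are covered by \eqref{e:fact}, and we remove them. Consider $(T_q(\nu)+\tau)V=0$ with $\tau\ge0$ and $V\neq0$.

Suppose that $\re\nu=-\eta$. By \eqref{e:symb}, the real part of the inner product with $V$ is a sum of nonnegative terms, among them $\int q|V|^2$. This excludes $q=3u_p^2$. For $q=0$ it forces $\im\nu+jk=\pm\ell$ and $\tau=0$. The multiplier is then $i(j\mp1)\omega\ne0$, which is again impossible.

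Suppose that $\re\nu=0$. The imaginary part of the inner product is $-c\im\nu\,\|V\|^2$, so $\nu=0$. By $h_3>0$ and Lemma~\ref{l:wt}, this leaves only $q=3u_p^2$, $\tau=0$ and $V\in\operatorname{span}u_p'$.

Thus, for $\tau>0$, no exponent of $T_q+\tau$ lies on the boundary of the strip. By \eqref{e:res} none can escape to infinity, and there are none for large $\tau$. By the operator Rouch\'e theorem \cite{GoS}, the total multiplicity inside a contour is unchanged by small perturbations. Hence the open strip contains no exponent for $\tau>0$. It contains none for $\tau=0$ either, since such an exponent would persist.

Finally, $T_q'(0)+c$ is skew-symmetric. Therefore $\langle T_q'(0)u_p',u_p'\rangle=-c\|u_p'\|^2\neq0$, and $\nu=0$ is simple.
\end{proof}

The spectral gaps next to this strip determine the rates of convergence. We set
\begin{align*}
\gamma_0&=\inf\{\re\nu:\ \nu\text{ is an exponent for }q=3u_p^2,\ \re\nu>0\}>0,\\
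\eta_0&=\min\big\{3\eta,\ \inf\{-\re\nu:\ \nu\text{ is an exponent for }q=0,\ \re\nu<-\eta\}\big\}>\eta,
\end{align*}
and fix any $\gamma\in(0,\gamma_0)$ and $\eta_1\in(\eta,\eta_0)$. The next lemma is a standard consequence of \eqref{e:res}, cf.\ \cite{KM}.

\begin{lemma}\label{l:asy}
Let $q\in\{0,3u_p^2\}$, and suppose that no exponent has real part $r$.
\begin{enumerate}
\item[(a)] Let $r_2<r<r_1$. If $W=\cO(e^{r_1z})$ and $(\cL_0+q)W=\cO(e^{r_2z})$ as $z\to\infty$, then $W=W_0+\cO(e^{rz})$. Here $W_0$ is a finite sum of solutions belonging to exponents with $r<\re\nu\le r_1$. The mirror statement holds as $z\to-\infty$.
\item[(b)] If $(\cL_0+q)W=0$ and $W=\cO(e^{rz})$ on all of $\R\times\T$, then $W=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f=(\cL_0+q)(\chi W)$, shifting $\chi$ if necessary. In the coordinates $(z,\theta)$, the Laplace transform of $\chi W$ is $T_q^{-1}\hat f$. For (a), move the line of inversion from $\re\nu=r_1+\epsilon$ to $\re\nu=r$. The residues give $W_0$, and \eqref{e:res} with Plancherel's theorem bounds the remainder. In (b), $f$ has compact support. The functions $\chi W$ and $(\chi-1)W$ are the inverse transforms of $T_q^{-1}\hat f$ along $\re\nu=r+\epsilon$ and $\re\nu=r-\epsilon$. For small $\epsilon$ these agree.
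\end{proof}

\subsection{A Liouville property}

By \eqref{e:symb}, the conjugated operator is
\[
\cA=e^{\eta z}\cL_0e^{-\eta z}=\omega\partial_s+(\partial_z^2+\ell^2)^2-4\eta(\partial_z^3+3\ell^2\partial_z).
\]
For $v$ that is clamped at the ends of a bounded interval, integration by parts gives
\begin{equation}\label{e:energy}
\langle\cA v,v\rangle=\|(\partial_z^2+\ell^2)v\|^2 .
\end{equation}
We will apply this to the front, to the boundary layers and to the artificial interface. The potential below is therefore allowed to be discontinuous, and no symmetry is assumed.

\begin{lemma}\label{l:liou}
Let $I$ be $\R$ or a half-line, and let $q\ge0$ be bounded and measurable. Let $W\in H^{4,1}_{\rm loc}(\bar I\times\T)$ solve $(\cL_0+q)W=0$, with $W$ clamped at the finite end if there is one. Assume that for each infinite end there is $\beta\in\C$ such that $e^{\eta z}(W-E_{0,\beta})$ decays exponentially towards that end, in $H^{4,1}$ on unit strips. If $I=\R$, assume that $\beta=0$ for one of the ends. Then $W=0$.
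\end{lemma}

\begin{proof}
Put $v=e^{\eta z}W$ and $\psi_R(z)=\psi(z/R)$, where $\psi\in C_c^\infty$ equals one near zero. By \eqref{e:fact},
\[
\cA\big(\psi_Re^{i(\ell z+s)}\big)=e^{i(\ell z+s)}Q(\nu_*+\partial_z)\psi_R''=\cO(R^{-2}).
\]
The commutator $[\cA,\psi_R]v$ is therefore $\cO(R^{-2})$ on a set of length $\cO(R)$ and zero elsewhere. From \eqref{e:energy} and $q\geq 0$,
\[
\|(\partial_z^2+\ell^2)(\psi_Rv)\|^2\le\langle(\cA+q)\psi_Rv,\psi_Rv\rangle=\langle[\cA,\psi_R]v,\psi_Rv\rangle=\cO(R^{-1}).
\]
Hence $v_{zz}+\ell^2v=0$, and $\int_\T(v_z^2+\ell^2v^2)\,ds$ is independent of $z$. It vanishes at the clamped end, or at the end with $\beta=0$.
\end{proof}

\section{The front on the unbounded domain}\label{s:front}

\begin{proposition}\label{p:front}
For every $\mu>0$, equation \eqref{e:mtw} has a smooth antiperiodic solution $U_*$ such that, for some $\alpha_*\ne0$ and $\beta_*$,
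\begin{equation}\label{e:asy}
U_*=u_p+\cO(e^{\gamma z})\quad(z\to-\infty),\qquad U_*=E_{\alpha_*,\beta_*}+\cO(e^{-\eta_1z})\quad(z\to\infty).
\end{equation}
These expansions may be differentiated any number of times. Any bounded solution, antiperiodic or not, that has an expansion of the second kind with nonzero $\alpha$ is a translate of $U_*$. The bounded antiperiodic solutions of
\[
\cL_*W=0,\qquad\cL_*:=\cL_0+3U_*^2,
\]
are spanned by $\partial_zU_*$ and $\partial_sU_*$.
\end{proposition}

\begin{proof}
\emph{Step 1: local bounds.} Let $U\in L^2_sH^2_z\cap L^4$ be a weak solution on a strip of width four, and let $\psi(z)$ be a cutoff inside the strip. We test \eqref{e:mtw} with $\psi^8U$ and use
\[
\int\psi^6U_z^2\le\epsilon\int\psi^8U_{zz}^2+C_\epsilon\int\psi^4U^2,\qquad \psi^4U^2\le\epsilon\psi^8U^4+C_\epsilon .
\]
This gives
\[
\omega\frac{d}{ds}\int\psi^8U^2\,dz+\int\psi^8(U_{zz}^2+U^4)\,dz\le C .
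\]
By periodicity, $\psi^4U$ is bounded in $L^\infty_sL^2_z\cap L^2_sH^2_z$, and so in $L^{10}$. Now apply \eqref{e:loc} to the equation and successively to its derivatives. All derivatives of $U$ are then bounded on an inner strip, with constants that do not depend on $U$.

\emph{Step 2: existence and the leading edge.} Let $v^0=e^{\eta z}\chi E_{1,0}$, so that $\cA v^0$ is supported in $0\le z\le1$. On $(-n,n)\times\T$ we solve
\[
\cA v_n+e^{-2\eta z}v_n^3=0,\qquad v_n-v^0\in L^2(\T;H_0^2)\cap L^4 .
\]
The periodic derivative $\omega\partial_s$ is linear and maximal monotone. By \eqref{e:energy}, the remaining terms form a bounded, continuous, monotone and coercive operator in $v_n-v^0$. The sum of two such operators is surjective \cite[Ch.~3]{Lions}, so a solution exists. Testing with $v_n-v^0$, we find
\[
\|(\partial_z^2+\ell^2)(v_n-v^0)\|^2+\iint e^{-2\eta z}v_n^4=\iint e^{-2\eta z}v_n^3v^0-\langle\cA v^0,v_n-v^0\rangle\le\frac12\iint e^{-2\eta z}v_n^4+C,
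\]
with $C$ independent of $n$. By Step 1, a subsequence of $e^{-\eta z}v_n$ converges in $C^\infty_{\rm loc}$ to a solution $U$ of \eqref{e:mtw}. All derivatives of $U$ are bounded, and
\[
(\partial_z^2+\ell^2)(e^{\eta z}U-v^0)\in L^2(\R\times\T).
\]
Variation of constants gives $\|(e^{\eta z}U-v^0)(z,\cdot)\|_{L^2(\T)}\le Cz^{1/2}$ for $z\ge1$. Since $(\cL_0+U^2)U=0$, local estimates show that $U$ and all its derivatives are $\cO(ze^{-\eta z})$. Lemmas~\ref{l:exp} and~\ref{l:asy}, applied to $\cL_0U=-U^3$, yield $U=E_{\alpha,\beta}+\cO(e^{-\eta_1z})$, and local estimates extend this to derivatives. The bound by $z^{1/2}$ forces $\alpha=1$.

\emph{Step 3: the wake.} Write $U(z,s)=V(z,\theta)$, $D=\partial_z+k\partial_\theta$ and $M=(1+D^2)V$. Then \eqref{e:mtw} becomes
\begin{equation}\label{e:grad}
cV_z=(1+D^2)M-\mu V+V^3 .
\end{equation}
Define the bounded function
\[
\cG(z)=\int_\T\Big(\tfrac12M^2-\tfrac\mu2V^2+\tfrac14V^4-M\,DV_z+V_z\,DM\Big)d\theta .
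\]
Using $\frac d{dz}\int_\T f\,d\theta=\int_\T Df\,d\theta$ for the last two terms, we obtain $\cG'=c\int_\T V_z^2\,d\theta$. As $\cG(\infty)=0$ and $V_z\not\equiv0$, we have $\cG(-\infty)<0$. Moreover $V_z\in L^2(\R\times\T)$, so $V_z$ and its derivatives tend to zero as $z\to-\infty$. Every limit point of $V(z,\cdot)$ is therefore a wavetrain with $\cP=\cG(-\infty)<0$. By Lemma~\ref{l:wt}, $V(z,\cdot)$ approaches the circle $\Gamma$ of translates of $u_p$.

To obtain a rate, let $n(z)=\|V_z\|_{L^2((z-1,z+1)\times\T)}$. The function $V_z$ solves the linearised equation, so each of its derivatives is $\cO(n(z))$ at $z$. By \eqref{e:grad}, $\|HV+V^3\|_{L^2(\T)}\le Cn(z)$. Compare $V(z,\cdot)$ with the $L^2$-closest point of $\Gamma$. The difference is orthogonal to the kernel in Lemma~\ref{l:wt}, and so for $z\ll-1$
\[
\operatorname{dist}_{H^4}(V(z,\cdot),\Gamma)\le Cn(z),\qquad|\cP(V(z,\cdot))-\cP(u_p)|\le Cn(z)^2 .
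\]
With $M_0=(1+k^2\partial_\theta^2)V$, the terms in $\cG-\cP(V)$ that are linear in $V_z$ add up to $k\int_\T\partial_\theta(M_0V_z)\,d\theta=0$. Thus $\cG=\cP(V)+\cO(n^2)$, and $G=\cG-\cG(-\infty)\geq 0$ satisfies
\[
G(z-1)\le G(z)\le Cn(z)^2=C'\big(G(z+1)-G(z-1)\big).
\]
Hence $G$, and with it $V_z$, decays exponentially as $z\to-\infty$. After a translation in $s$ we have $R:=U-u_p=\cO(e^{\delta z})$ for some $\delta>0$. We call this translate $U_*$. Since $(\cL_0+3u_p^2)R=-3u_pR^2-R^3$, repeated use of Lemma~\ref{l:asy}(a) raises the rate to $\gamma$. Derivatives are again handled by local estimates.

\emph{Step 4: uniqueness and the kernel.} Translation by $(h,\sigma)$ multiplies $\alpha$ by $e^{\nu_*h+i\sigma}$. We may therefore assume that a second front $\tilde U$ has $\alpha=\alpha_*$. Lemma~\ref{l:liou} applies to $\tilde U-U_*$ with $q=\tilde U^2+\tilde UU_*+U_*^2\ge0$ and gives $\tilde U=U_*$.

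If $W$ is bounded and $\cL_*W=0$, then Lemmas~\ref{l:exp} and~\ref{l:asy} give $W=E_{\alpha,\beta}+\cO(e^{-(\eta+\delta)z})$ as $z\to\infty$, for some $\delta>0$. For $\partial_zU_*$ and $\partial_sU_*$ the coefficients $\alpha$ are $\nu_*\alpha_*$ and $i\alpha_*$, which span $\C$ over $\R$. We subtract a combination of these two solutions to achieve $\alpha=0$, and apply Lemma~\ref{l:liou}.
\end{proof}

\section{Truncation of the farfield-core problem}\label{s:trunc}

\subsection{Formulation and convergence}

Fix a ratio $\kappa>0$, and let $L_-=L$, $L_+=\kappa L$ and $I_L=(-L_-,L_+)$. Let $\Pi_N$ be the projection onto the temporal modes $|j|\le N$, with $\Pi_\infty=\mathrm{Id}$. Following \cite{AHS,GLR}, we make the ansatz
\begin{equation}\label{e:ansatz}
U=\chi(-z)\,u_p+w+\chi(z)\,E_{\alpha,\beta}.
\end{equation}
The unknowns are $\alpha,\beta\in\C$ and the core $w=\Pi_Nw\in H^{4,1}(I_L\times\T)$. The core is either clamped at both ends (the \emph{Dirichlet case}) or periodic in $z$ together with three derivatives (the \emph{periodic case}). For $U_*$ the decomposition \eqref{e:ansatz} defines the exact core $w_*$, which is $\cO(e^{\gamma z})$ on the left and $\cO(e^{-\eta_1z})$ on the right, with all derivatives.

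The four real parameters call for four real side conditions. Three of them prevent the core from absorbing parts of the farfields. With the formal transpose $\cL_0^t=-\omega\partial_s+P(-\partial_z)$, set
\begin{align*}
J_-(w)&=\iint w\;(\cL_0^t+3u_p^2)\big[\chi(z+L_-)\,u_p'\big]\,dz\,ds\in\R,\\
J_+(w)&=\iint w\;\cL_0^t\big[\chi(L_+-z)\,e^{-\nu_*(z-L_+)-is}\big]\,dz\,ds\in\C .
\end{align*}
The functions multiplying the cutoffs solve the transposed farfield equations. The two integrands are therefore supported within unit distance of $-L_-$ and $L_+$, respectively.

The fourth condition removes the translations $U_*(z+h,s-kh)$, which preserve the phase of the wake. We take $\Phi(U)=\iint gU$ with a compactly supported $g\in L^2$, and a number $\Phi_0$, such that one of these translates, again called $U_*$, satisfies
\begin{equation}\label{e:phase}
\Phi(U_*)=\Phi_0,\qquad\Phi\big((\partial_z-k\partial_s)U_*\big)\ne0 .
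\end{equation}
Choosing them requires no knowledge of the front. Along the family of translates $\Phi$ varies from $\Phi(u_p)$ to $0$. By Sard's theorem, any $g$ with $\Phi(u_p)\neq0$ and almost any $\Phi_0$ between these values will do.

The truncated problem is
\begin{equation}\label{e:trunc}
\Pi_N\big(\cL_0U+U^3\big)=0\ \text{ on }I_L\times\T,\qquad J_-(w)=0,\qquad J_+(w)=0,\qquad\Phi(U)=\Phi_0 .
\end{equation}
Subtracting the farfield equations brings its first equation into the commutator form used in \cite{GLR}.

To measure errors, choose $a\in(0,\gamma)$ and $b\in(0,\eta)$, and let $\rho(z)=e^{-az}$ for $z\le0$ and $\rho(z)=e^{bz}$ for $z\ge0$. In the periodic case we require $aL_-=bL_+$, so that $\rho$ is continuous on the circle. With $S(z)=\big((z-1,z+1)\cap I_L\big)\times\T$ we define
\[
\|f\|_Y=\sup_{z\in I_L}\rho(z)\|f\|_{L^2(S(z))},\qquad\|f\|_X=\sup_{z\in I_L}\rho(z)\|f\|_{H^{4,1}(S(z))}.
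\]
Note that $\sup\rho|f|\le C\|f\|_X$, with $C$ independent of $L$.

\begin{theorem}\label{t:main}
Let $\mu>0$, $\kappa>0$ and $m\in\mathbb N$, and consider the Dirichlet or the periodic case. There are $\delta,C,L_0,N_0>0$ with the following property. For all $L\ge L_0$ and $N_0\le N\le\infty$, problem \eqref{e:trunc} has exactly one solution $(w,\alpha,\beta)$ with $\|U-U_*\|_X\le\delta$. The Jacobian of \eqref{e:trunc} at this solution is invertible, and
\[
\|U-U_*\|_X\le C\varepsilon,\qquad|\alpha-\alpha_*|+|\beta-\beta_*|\le CLe^{(\eta-b)L_+}\varepsilon,
\]
where $\varepsilon=e^{-(\gamma-a)L_-}+e^{-(\eta_1-b)L_+}+N^{-m}$.
\end{theorem}

Extending $w$ by zero defines $U$ on all of $\R\times\T$. Suitable choices of the weights then give the following rates.

\begin{corollary}\label{c:rates}
For any $\gamma<\gamma_0$, $\eta_1<\eta_0$ and $m$, and for large $L$ and $N$,
\[
\sup_{\R\times\T}|U-U_*|\le C\big(e^{-\gamma L_-}+e^{-\eta_1L_+}+N^{-m}\big)
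\]
in both cases. For $N=\infty$,
\[
|\alpha-\alpha_*|+|\beta-\beta_*|\le Ce^{-(\eta_1-\eta)L_+}+C\begin{cases}e^{-\gamma L_-}&\text{in the Dirichlet case,}\\ e^{\eta L_+-\gamma L_-}&\text{in the periodic case.}\end{cases}
\]
In particular, the periodic scheme recovers $\alpha_*$ and $\beta_*$ whenever $L_-/L_+>\eta/\gamma_0$.
\end{corollary}

The proofs occupy the next two subsections.

\subsection{Uniform stability}

We first record what the functionals $J_\pm$ measure. It is convenient to centre the leading edge at the boundary, so we write $\tilde E_A(z,s)=E_{A_1,A_2}(z-L_+,s)$ for $A\in\C^2$.

\begin{lemma}\label{l:flux}
(a) $J_+(\tilde E_A)=\pi Q(\nu_*)A_1$. If $\cL_0W=0$ for $z<L_+$ and $e^{\eta z}W$ decays exponentially as $z\to-\infty$, then $J_+(W)=0$.

(b) $J_-(u_p')=c\int_\T(u_p')^2\,d\theta>0$. If $(\cL_0+3u_p^2)W=0$ for $z>-L_-$ and $W$ decays exponentially as $z\to\infty$, then $J_-(W)=0$.
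\end{lemma}

\begin{proof}
The two statements on $W$ follow by integration by parts. For $J_+(\tilde E_A)$, shift $L_+$ to zero and let $\psi(z)=\chi(-z)$. By \eqref{e:fact},
\[
J_+(\tilde E_A)=\pi\int(A_1z+A_2)\,Q(\nu_*-\partial_z)\psi''\,dz=\pi Q(\nu_*)A_1 .
\]
For $J_-$, let $\psi(z)=\chi(z+L_-)$. Then
\[
(\cL_0^t+3u_p^2)(\psi u_p')=[(1+\partial_z^2)^2,\psi]u_p'+c\psi'u_p' .
\]
The commutator is skew-symmetric with compactly supported coefficients, so only the last term contributes to $J_-(u_p')$.
\end{proof}

Let $\cZ$ be the space of all $Z=w+\chi E_{\alpha,\beta}$ such that $w=\Pi_Nw$ satisfies the boundary conditions and $J_\pm(w)=0$. For $Z\in\cZ$ define $A$ by $\tilde E_A=E_{\alpha,\beta}$, and write
\begin{equation}\label{e:split}
Z=y+\vartheta\tilde E_A,\qquad\vartheta(z)=\chi(z-L_++3).
\end{equation}
Within distance two of the ends we have $y=w$. Hence $y$ satisfies the boundary conditions and $J_\pm(y)=0$. Lemma~\ref{l:flux} gives $J_+(Z)=\pi Q(\nu_*)A_1$. Furthermore, $\re(A_2e^{is})$ equals $Z(L_+,s)$ in the Dirichlet case and $Z(L_+,s)-Z(-L_-,s)$ in the periodic case. Consequently
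\begin{equation}\label{e:A}
\rho(L_+)|A|+\|y\|_X\le C\|Z\|_X .
\end{equation}

\begin{proposition}\label{p:stab}
There is $C$ such that, for all sufficiently large $L$ and $N$,
\begin{equation}\label{e:stab}
\|Z\|_X\le C\big(\|\Pi_N\cL_*Z\|_Y+|\Phi(Z)|\big),\qquad Z\in\cZ .
\end{equation}
Moreover, $Z\mapsto(\Pi_N\cL_*Z,\Phi(Z))$ is a bijection from $\cZ$ onto $\Pi_NL^2\times\R$.
\end{proposition}

\begin{proof}
If \eqref{e:stab} fails, there are $L_n,N_n\to\infty$ and $Z_n\in\cZ$ with $\|Z_n\|_X=1$ for which its right-hand side tends to zero. Split $Z_n$ as in \eqref{e:split} and apply \eqref{e:loc} to $y_n$; in the periodic case we do so on the circle. Since $\cL_0Z_n=\Pi_{N_n}(\cL_*Z_n-3U_*^2Z_n)$, we obtain
\[
1\le C\big(\|Z_n\|_Y+\rho(L_+)|A_n|\big)+o(1).
\]
Along a subsequence, either $\rho(L_+)|A_n|$ stays away from zero, in which case we set $z_n=L_+$, or $\rho(z_n)\|Z_n\|_{L^2(S(z_n))}$ stays away from zero for suitable $z_n$.

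We shift $z_n$ to the origin, multiply by $\rho(z_n)$, and extract a limit, weakly in $H^{4,1}_{\rm loc}$ and strongly in $L^2_{\rm loc}$. The projections $\Pi_{N_n}$ converge strongly to the identity and drop out. In the wake, the phase $kz_n$ converges modulo $2\pi$ along a subsequence. This amounts to a translation in $s$, which does not affect the arguments below. The limit is nontrivial, and we derive a contradiction for each possible location of $z_n$.

\emph{The core.} If $z_n$ is bounded, no shift is needed. The limit solves $\cL_*Z=0$ on $\R\times\T$, with $|Z|\le C/\rho$ and $\Phi(Z)=0$. By Proposition~\ref{p:front}, it is a combination of $\partial_zU_*$ and $\partial_sU_*$. As $z\to-\infty$ these approach $ku_p'$ and $u_p'$, while $Z$ decays. So $Z$ is a multiple of $(\partial_z-k\partial_s)U_*$, and \eqref{e:phase} gives $Z=0$.

\emph{The farfields.} Suppose that $|z_n|$ and the distance of $z_n$ from the ends both tend to infinity. On the left, the limit solves $(\cL_0+3u_p^2)Z=0$ with $Z=\cO(e^{az})$ on $\R$. On the right, it solves $\cL_0Z=0$ with $Z=\cO(e^{-bz})$ on $\R$. No exponents lie on the corresponding lines, by the definition of $\gamma_0$ and Lemma~\ref{l:exp}. Lemma~\ref{l:asy}(b) gives $Z=0$.

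\emph{The ends.} In the remaining case we may take $z_n$ to be an endpoint, and $L_\pm$ are replaced by $0$ in $J_\pm$, $\vartheta$ and $\tilde E_A$. In the Dirichlet case the limit $y$ lives on $z<0$ or on $z>0$ and is clamped at $z=0$. In the periodic case the ends are identified and $y\in H^{4,1}_{\rm loc}(\R\times\T)$. We treat the two sides separately and then join them.

The side $z<0$ comes from the leading edge. There we also have a limit $A$ of $\rho(L_+)A_n$, and $Z=y+\vartheta\tilde E_A$ solves $\cL_0Z=0$ with $Z=\cO(e^{-bz})$. As $b<\eta$, the function $e^{\eta z}Z$ decays exponentially as $z\to-\infty$. Lemma~\ref{l:flux}(a) gives
\[
0=J_+(Z)=J_+(y)+\pi Q(\nu_*)A_1,
\]
so $A_1=0$. We put $W=Z-E_{0,A_2}$. This function solves $\cL_0W=0$ and agrees with $y$ near $z=0$.

The side $z>0$ comes from the wake. There $y$ solves $(\cL_0+3u_p^2)y=0$ with $y=\cO(e^{az})$. Lemmas~\ref{l:exp}(b) and~\ref{l:asy}(a) give
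\[
y=d\,u_p'+\cO(e^{-(\eta+\delta')z})
\]
for some $d\in\R$ and $\delta'>0$. By Lemma~\ref{l:flux}(b), the condition $J_-(y)=0$ forces $d=0$. On this side we put $W=y$.

In the Dirichlet case, $W$ satisfies the hypotheses of Lemma~\ref{l:liou} on the relevant half-line. In the periodic case, $W$ belongs to $H^{4,1}_{\rm loc}$ across $z=0$. It satisfies the hypotheses on $\R$, with the discontinuous potential $q=3u_p^2\mathbf 1_{z>0}$ and with $\beta=0$ at $+\infty$. In both cases $W=0$. On $z<0$ this means $Z=E_{0,A_2}$, which is $\cO(e^{-bz})$ only if $A_2=0$. The limit is therefore trivial, and \eqref{e:stab} is proved.

\emph{Bijectivity.} For fixed $L$, consider the map
\[
(w,\alpha,\beta)\mapsto\big(\Pi_N\cL_*(w+\chi E_{\alpha,\beta}),\,J_-(w),\,J_+(w),\,\Phi(w+\chi E_{\alpha,\beta})\big),
\]
where $w=\Pi_Nw$ is subject to the boundary conditions only. For large $\lambda$, the operator $\cL_0+\lambda$ is invertible under either boundary condition. Our map is a compact perturbation of the direct sum of this operator and an isomorphism of $\R^4$, so it is Fredholm of index zero. By \eqref{e:stab} and \eqref{e:A} it is injective, and hence bijective.
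\end{proof}

\subsection{The nonlinear problem}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Cut off the exact core by setting
\[
w^\flat=\Pi_N\big[\chi(z+L_--1)\,\chi(L_+-1-z)\,w_*\big],\qquad R=w^\flat-w_* .
\]
The function $w^\flat$ vanishes within unit distance of the ends, so it satisfies the boundary conditions and $J_\pm(w^\flat)=0$. By \eqref{e:asy}, the cutoff changes $w_*$ by at most $C(e^{-(\gamma-a)L_-}+e^{-(\eta_1-b)L_+})$ in $X$. All $s$-derivatives of $w_*$ are bounded in $X$ uniformly in $L$, so $\|(\mathrm{Id}-\Pi_N)w_*\|_X\le CN^{-m}$. Thus $\|R\|_X\le C\varepsilon$.

A triple $(w,\alpha,\beta)$ satisfies the boundary conditions and $J_\pm(w)=0$ precisely when
\[
U=U_*+R+Z,\qquad Z=(w-w^\flat)+\chi E_{\alpha-\alpha_*,\beta-\beta_*}\in\cZ .
\]
The remaining equations in \eqref{e:trunc} read
\[
\Pi_N\cL_*Z=-\Pi_N\big[\cL_*R+3U_*(R+Z)^2+(R+Z)^3\big],\qquad\Phi(Z)=-\Phi(R).
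\]
Since $\rho\geq1$, we have $\|fg\|_Y\le C\|f\|_X\|g\|_Y$. On the ball $\|Z\|_X\le2\delta\le1$, the right-hand sides are therefore bounded by $C(\varepsilon+\|Z\|_X^2)$ and have Lipschitz constant $C(\varepsilon+\delta)$. By Proposition~\ref{p:stab}, the equations define a contraction of this ball once $\delta$ is small and $L,N$ are large. The fixed point satisfies $\|Z\|_X\le C\varepsilon$. Any solution with $\|U-U_*\|_X\le\delta$ lies in the ball, which proves uniqueness.

Replacing $\cL_*$ by $\cL_0+3U^2$ is a perturbation of size $\cO(\varepsilon)$ from $X$ to $Y$. Hence \eqref{e:stab} persists, and the Jacobian, which has index zero, is invertible. Finally,
\[
\alpha-\alpha_*=A_1e^{-\nu_*L_+},\qquad\beta-\beta_*=(A_2-L_+A_1)e^{-\nu_*L_+},
\]
and $|A|\le Ce^{-bL_+}\varepsilon$ by \eqref{e:A}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:rates}]
For large $L$ and $N$, the solutions obtained with two different weights coincide, by uniqueness in the smaller of the weights. We apply the theorem with slightly larger values of $\gamma$ and $\eta_1$.

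For the first estimate take $a$ and $b$ small. Outside $I_L$, the error is $-w_*$ on the left and $\tilde E_A-w_*$ on the right, and both obey the asserted bound. For the parameters, take $a$ small and $b$ close to $\eta$ in the Dirichlet case. In the periodic case use $aL_-=bL_+$, which gives $e^{(\eta-b)L_+}e^{-(\gamma-a)L_-}=e^{\eta L_+-\gamma L_-}$.
\end{proof}

\subsection{The role of the symmetry}

Let $U$ be the solution from Theorem~\ref{t:main}. The response to a residual $f=\Pi_Nf$ in the differential equation is governed by
\begin{equation}\label{e:resp}
\Pi_N(\cL_0+3U^2)Z=f,\qquad\Phi(Z)=0,\qquad Z\in\cZ .
\end{equation}
Taking small weights in \eqref{e:stab} shows that $\|Z\|_\infty\le C_\epsilon e^{\epsilon L}\|f\|_\infty$ for every $\epsilon>0$. This was derived for antiperiodic functions, a restriction that is not imposed in \cite{GLR}. Whether it is needed depends on $\mu$.

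\begin{proposition}\label{p:sym}
Admit all temporal Fourier modes in \eqref{e:trunc} and \eqref{e:resp}.
\begin{enumerate}
\item[(a)] For $0<\mu<1$, Theorem~\ref{t:main}, Corollary~\ref{c:rates} and the above bound on $Z$ remain true, with $\gamma_0$ and $\eta_0$ computed from all modes.
\item[(b)] For $\mu>1$, in the Dirichlet case, there is $\sigma>0$ with the following property. For all large $L$ and $N$ there is $f\neq0$ such that every solution of \eqref{e:resp} satisfies $\|Z\|_\infty\ge e^{\sigma L}\|f\|_\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) For $\mu<1$ we have $h_j>0$ for all even $j$. The potential $u_p^2$ is $\pi$-periodic, so $H+3u_p^2$ preserves the even modes and is positive on them. The proof of Lemma~\ref{l:exp} thus applies to all modes, and so does the description of the kernel in Proposition~\ref{p:front}. Nothing else in this section uses the symmetry.

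(b) By \eqref{e:symb}, $P+\tau$ has no root on $\re\nu=-\eta$ for any $\tau\ge0$. Letting $\tau\to\infty$ shows that $P$ has two roots to the left of this line. Since $P(-\eta)=\ell^4>0>1-\mu=P(0)$, there is a third root in $(-\eta,0)$.

The real solutions of $P(-\partial_z)\phi=0$ that decay exponentially as $z\to-\infty$ therefore form a space of dimension at least three. Choose $\phi\neq0$ in this space with $\phi(0)=\phi'(0)=0$, and set $f=\chi(z)\phi(z-L_+)$. As $L\to\infty$, the norm $\|f\|_\infty$ stays bounded and $\|f\|_{L^2}$ stays away from zero.

The function $E_{\alpha,\beta}$ has zero mean in $s$, so the mean of any $Z\in\cZ$ is clamped at $L_+$. Pairing \eqref{e:resp} with $f$ thus produces no boundary terms, and
\[
\|f\|_{L^2}^2=\iint Z\,\big(\cL_0^tf+3U^2f\big).
\]
Here $\cL_0^tf$ is supported in $0\le z\le1$, where $\phi(z-L_+)$ and its derivatives are exponentially small in $L$. Since $|U|\le Ce^{-bz}$ for $z\geq 0$, the term $U^2f$ is exponentially small in $L^1$ as well. The claim follows.
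\end{proof}

\section{Discussion}\label{s:disc}

Our aim was to connect the farfield-core computation of a pulled pattern-forming front with the front on the line. For \eqref{e:SHE} this is achieved for all $\mu>0$, including the periodic boundary conditions that make Fourier methods available. For finite $N$, problem \eqref{e:trunc} is an ODE boundary value problem with invertible Jacobian. Its solution can therefore be continued locally in $\mu$ without folds.

The analysis points to three possible sources of the sensitivity reported in \cite{GLR}.

First, the phase condition printed there is $\iint e^{-\zeta^2}u_{\rm f}\,d\zeta\,ds=0$, where $\zeta=kz$ and $u_{\rm f}$ is the front. By Proposition~\ref{p:front} the front has zero mean in $s$. All of its translates satisfy this condition, which thus cannot fix its position. A weight $g$ that depends on $s$ is needed.

Second, periodic conditions return the residual of the wake, of size $e^{-\gamma L_-}$, to the leading edge, where the front itself is only of size about $e^{-\eta L_+}$. Corollary~\ref{c:rates} shows that this does no harm to the profile. It does enter the bound for $(\alpha,\beta)$, which favours a long wake. The choice $L_-/L_+=5$ made in \cite{GLR} is sufficient for our scheme whenever $\gamma_0>\eta/5$. We have not proved that a condition on the ratio is necessary.

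Third, for $\mu>1$ the temporal mean is unstable at the zero state. Proposition~\ref{p:sym} shows that, at least with Dirichlet conditions, it should then be projected out.

Several questions remain open. Our constants come from a compactness argument for fixed $\mu$ and are not explicit. We have not analysed the discretisation in $z$ uniformly in $L$, and we make no claim about the particular side conditions of \cite{GLR}. The functionals $J_\pm$ involve only adjoint farfield solutions and can be written down for other systems, such as those of reaction-diffusion type. There the role of Lemma~\ref{l:liou} would have to be taken by nondegeneracy conditions on the front, the boundary layers and the artificial interface.

\end{document}
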